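# Two or infinitely many magnetic orbits on the sphere: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benedetti proved that every low energy level of a nowhere vanishing magnetic field on $S^2$ carries two or infinitely many periodic orbits, and infinitely many if some prime orbit is contractible. We reduce this theorem to Franks' theorem on area-preserving maps using only calculus. During one gyration the particle drifts by a small vector. The states whose velocity points along this drift form a surface of section, and its return map extends to a homeomorphism of $S^2$.

## 1. Introduction

Let $g$ be a Riemannian metric on $S^2$, with area form $\mu$, and let $J$ be rotation by $\pi/2$. Let $\sigma=f\mu$ be a symplectic form, so that $f$ has no zeros. All data are smooth. The magnetic flow on $TS^2$ is given by
$$\nabla_t\dot\gamma=f(\gamma)\,J\dot\gamma .$$
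It preserves the energy levels $\Sigma_c=\{\frac12|\dot\gamma|^2=c\}$. Periodic orbits are counted geometrically and are always prime, that is, traversed once.

**Theorem 1** (Benedetti [Be]). *For every sufficiently small $c>0$, the magnetic flow on $\Sigma_c$ has either two or infinitely many periodic orbits. If some prime periodic orbit is contractible in $\Sigma_c$, there are infinitely many.*

### Previous proofs

1. Benedetti shows that $\Sigma_c$ is of contact type and that its double cover $S^3$ is dynamically convex. The holomorphic curve theory of Hofer, Wysocki and Zehnder [HWZ] then gives a disc-like surface of section. He applies Franks' theorem and descends to $\Sigma_c$ by a linking number argument. Hryniewicz and Salomão [HS] later constructed such sections directly on $\mathbb{RP}^3$, also with holomorphic curves.

2. Given the contact property, Theorem 1 follows from two general theorems of Cristofaro-Gardiner, Hryniewicz, Hutchings and Liu [C1, C2]. These rest on embedded contact homology and on Franks' theorem.

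3. Abbondandolo, Bramham, Hryniewicz and Salomão [ABHS] and Benedetti and Kang [BK] construct surfaces of section, without holomorphic curves, for contact forms close to a Zoll form. Their goal is a systolic inequality, but their construction can replace [HWZ]. This is the most elementary earlier route I know. One produces a contact form, invokes an existence theorem for a short closed orbit, moves that orbit into standard position, and controls transversality to a spanning surface up to its boundary. Then one applies Franks' theorem.

Asselle and Benedetti [AB] obtain infinitely many periodic orbits by KAM theory. They need a non-resonance hypothesis, so their result does not cover Theorem 1.

### What is new

The contribution is the proof. We write down one function $F$, the drift seen from the particle's moving frame. Along the flow it satisfies $\dot F=iF+O(\varepsilon|F|)$, where $\varepsilon$ is the speed. Because the error is proportional to $|F|$, the argument of $F$ increases wherever it is defined. The zero set of $F$ consists of short closed orbits, and $\{\arg F=0\}$ is a section for all other orbits.

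Thus no closed orbit has to be found first, and transversality near the boundary needs no separate analysis. The proof uses no contact form, double cover, index or linking number. It gives the following more general statement.

Let
$$N=\{(x,v)\in\mathbb R^3\times\mathbb R^3:\ |x|=|v|=1,\ x\cdot v=0\}\cong SO(3),$$
and let $V=(0,x\times v)$ be the vector field that rotates $v$ about $x$. Its orbits are the fibres of $x\colon N\to S^2$. They have period $2\pi$, and each generates $\pi_1(SO(3))=\mathbb Z/2$. Call a Borel measure on $S^2$ *good* if it is finite, has no atoms, and is positive on nonempty open sets.

**Theorem 2.** *Let $W$ be any smooth vector field on $N$, and let $Y=V+\varepsilon W$ with $\varepsilon>0$ sufficiently small. There are an orientation-preserving homeomorphism $h$ of $S^2$ and a bijection between the periodic orbits of $h$ and those of $Y$, such that:*

*(a) every fixed point of $h$ corresponds to a non-contractible orbit of $Y$;*

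*(b) if $Y$ preserves a volume form, then $h$ preserves a good measure.*

The ingredients have classical origins. The displacement after one turn goes back to Seifert [Se]; see also [Gi, §2.1]. Bonatti [Bon] exploited the slow variation of the displacement of a map $C^1$-close to the identity. The guiding centre is a standard notion of plasma physics, and Step 3 below uses it as an explicit substitute for Bottkol's normal form [Bot]. To my knowledge, using the argument of the displacement to define the section is new.

### The one external input

Like all three routes above, we use the following theorem of surface dynamics, which we do not reprove.

**Franks' theorem.** *Let $h$ be an orientation-preserving homeomorphism of $S^2$ that preserves a good measure. If $h$ has finitely many periodic points, then it has exactly two, and both are fixed.*

This is the usual spherical form of the result of [F1, F2]: an area-preserving homeomorphism of the open annulus with a periodic point has infinitely many. Indeed, a good measure is a multiple of area after a continuous change of coordinates [OU]. The Lefschetz theorem gives one fixed point. Brouwer's translation theorem [Br] and Poincaré recurrence give a second. The complement of these two points is an open annulus.

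## 2. Theorem 2 implies Theorem 1

On the unit tangent bundle of $g$, let $X$ be the geodesic vector field, $V_g$ the generator of rotation in the fibres, and $\nu$ the Liouville volume form. Put $\varepsilon=\sqrt{2c}$ and $u=\dot\gamma/\varepsilon$. The equations of motion become
$$\dot\gamma=\varepsilon u,\qquad \nabla_tu=fJu .$$
So the flow on $\Sigma_c$ is conjugate to the flow of $\varepsilon X+fV_g$. This field preserves $\nu$, because $X$ and $V_g$ do and $V_gf=0$. Hence
$$Y=V_g+\varepsilon X/f$$
has the same orbits and preserves the volume form $f\nu$.

Write $g=g_0(G\,\cdot\,,\cdot)$, where $g_0$ is the round metric and $G$ is symmetric and positive definite. On each tangent plane, $G^{1/2}$ is an orientation-preserving isometry from $g$ to $g_0$. It therefore identifies the unit tangent bundle of $g$ with $N$, and $V_g$ with $V$. So Theorem 2 applies, with $W=X/f$, when $c$ is small.

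Suppose that $\Sigma_c$ has finitely many periodic orbits. Then $h$ has finitely many periodic points. By (b) and Franks' theorem there are exactly two, both fixed. So $\Sigma_c$ has exactly two periodic orbits, and by (a) neither is contractible. This proves both assertions of Theorem 1. ∎

## 3. Proof of Theorem 2

**Conventions.** Let $\phi_t$ be the flow of $Y$, and write $Yu$ for the derivative of a function $u$ along $Y$. We regard $x$, $v$ and $w=x\times v$ as $\mathbb R^3$-valued functions of $z\in N$, and put $\zeta=v-iw$. The dot product is extended complex bilinearly. Then
$$Vx=0,\qquad Vv=w,\qquad Vw=-v,\qquad V\zeta=i\zeta .$$

All objects in Steps 1–3 are smooth in $(\varepsilon,z)$ for $\varepsilon$ near $0$, including $\varepsilon=0$. Constants in $O(\cdot)$ are independent of $z$ and of small $\varepsilon$. Since $N$ is compact, a smooth function of $(\varepsilon,z)$ is uniformly Lipschitz in $z$. If it vanishes at $\varepsilon=0$, then it and its differential in $z$ are $O(\varepsilon)$.

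### Step 1. The drift after one turn

At $\varepsilon=0$ we have $v(\phi_tz)\cdot w(z)=\sin t$, whose derivative is positive on $I=[2\pi-1,2\pi+1]$. So for small $\varepsilon$ the equation
$$v(\phi_tz)\cdot w(z)=0 \tag{1}$$
has exactly one solution $t=\tau(z)$ in $I$. It is smooth by the implicit function theorem.

Put $P(z)=\phi_{\tau(z)}(z)$, and write $u^+=u\circ P$ for the value of $u$ one turn later. Since $P(\phi_sz)=\phi_{s+\tau(\phi_sz)}(z)$, the chain rule gives
$$Y(u^+)=(1+Y\tau)\,(Yu)^+. \tag{2}$$

Define the drift $D\colon N\to\mathbb R^3$ and the function $F\colon N\to\mathbb C$ by
$$D=x^+-x,\qquad F=\zeta\cdot D=v\cdot x^+-i\,w\cdot x^+ .$$
At $\varepsilon=0$ we have $\tau=2\pi$, $P=\mathrm{id}$ and $F=0$. Hence $F=O(\varepsilon)$ and $dF=O(\varepsilon)$.

We claim that, for each smooth function $u$ of $(\varepsilon,z)$,
$$u^+-u=O(|F|),\qquad\text{and that}\qquad Y\tau=O(|F|). \tag{3}$$

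If two unit vectors make an acute angle, their distance is at most $\sqrt2$ times the length of the component of one orthogonal to the other. The component of $x^+$ orthogonal to $x$ has length $|F|$, so $|D|\le\sqrt2\,|F|$. The components of $v^+$ orthogonal to $v$ are $v^+\cdot w=0$ and $v^+\cdot x=-v^+\cdot D$, so $|v^+-v|\le2|F|$. Thus $P(z)-z=O(|F|)$, which gives the first estimate.

For the second, differentiate $v^+\cdot w=0$ and $v\cdot w=0$ along $Y$:
$$(1+Y\tau)\,(Yv)^+\cdot w+v^+\cdot Yw=0,\qquad Yv\cdot w+v\cdot Yw=0 .$$
Subtracting and using the first estimate gives $(Y\tau)\,(Yv)^+\cdot w=O(|F|)$. Since $(Yv)^+\cdot w=1+O(\varepsilon)$, the claim follows.

### Step 2. $F$ rotates along the flow

We have $Yx=\varepsilon Wx$. By (2) and (3),
$$YD=\varepsilon\big[(1+Y\tau)(Wx)^+-Wx\big]=O(\varepsilon|F|).$$
Also $Y\zeta=i\zeta+O(\varepsilon)$ and $D=O(|F|)$. Therefore
$$YF=Y\zeta\cdot D+\zeta\cdot YD=iF+O(\varepsilon|F|). \tag{4}$$

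### Step 3. $F$ rotates along the fibres of the guiding centre

This step will identify the section with an open subset of $S^2$. Define the guiding centre $q\colon N\to S^2$ by
$$b(z)=\int_0^{\tau(z)}x(\phi_tz)\,dt,\qquad q=\frac b{|b|}.$$
At $\varepsilon=0$ we have $b=2\pi x$ and $q=x$. Differentiating $b(\phi_sz)=\int_s^{s+\tau(\phi_sz)}x(\phi_tz)\,dt$ at $s=0$ gives $Yb=(1+Y\tau)x^+-x$. So by (3),
$$Yq=O(|F|). \tag{5}$$

The map
$$\Phi=\Big(q,\ \frac{w\times q}{|w\times q|}\Big)\colon N\to N$$
is the identity at $\varepsilon=0$, so it is a diffeomorphism for small $\varepsilon$. Let $U=\Phi^*V$. Since $q=x\circ\Phi$, the map $q$ is a submersion whose fibres are the orbits of $U$. These are non-contractible circles of period $2\pi$.

A tangent vector $(\dot x,\dot v)$ to $N$ satisfies $\dot v\cdot v=0$ and $\dot v\cdot x=-v\cdot\dot x$. It therefore equals $(\dot v\cdot w)V+O(|\dot x|)$. Apply this to $d\Phi(Y)$, whose first component is $Yq$, and pull back by $\Phi$. By (5),
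$$Y=aU+O(|F|), \tag{6}$$
where $a$ is smooth and equals $1$ at $\varepsilon=0$. Since $dF=O(\varepsilon)$, this gives $a\,UF=YF+O(\varepsilon|F|)$. Using (4) and $a=1+O(\varepsilon)$, we obtain
$$UF=iF+O(\varepsilon|F|). \tag{7}$$

### Step 4. The section and its return map

Fix $\varepsilon$ so small that
$$a>0,\qquad |Yq|\le\tfrac1{10},\qquad |YF-iF|\le\tfrac1{10}|F|,\qquad |UF-iF|\le\tfrac1{10}|F| .$$

**The zero set.** By Gronwall's inequality, $Z=F^{-1}(0)$ is invariant under the flows of both $Y$ and $U$. In particular $Z=q^{-1}(A)$ for a compact set $A\subset S^2$. On $Z$ we have $Y=aU$ by (6). So the orbits of $Y$ in $Z$ are exactly the circles $q^{-1}(p)$ with $p\in A$.

**The section.** On $N\setminus Z$, the angle $\theta=\arg F\in\mathbb R/2\pi\mathbb Z$ satisfies $d\theta=\operatorname{Im}(dF/F)$. Hence
$$0.9\le Y\theta\le1.1,\qquad 0.9\le U\theta\le1.1 .$$
So $S=\theta^{-1}(0)$ is a surface transverse to both $Y$ and $U$.

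Around a fibre of $q$ outside $Z$, the angle $\theta$ increases strictly. Its total increase is a multiple of $2\pi$ between $1.8\pi$ and $2.2\pi$, so it is $2\pi$. The fibre therefore meets $S$ exactly once, and
$$q_S:=q|_S\colon S\to S^2\setminus A$$
is a diffeomorphism.

Every orbit of $Y$ outside $Z$ meets $S$ in forward and backward time. By transversality, the first return map $r(z)=\phi_{T(z)}(z)$ is a diffeomorphism of $S$. Its return time satisfies
$$T(z)\in[2\pi/1.1,\ 2\pi/0.9]\subset I .$$

**The homeomorphism.** Define a bijection of $S^2$ by
$$h=q_S\circ r\circ q_S^{-1}\ \text{ on }S^2\setminus A,\qquad h=\mathrm{id}\ \text{ on }A .$$
By construction, its periodic orbits correspond bijectively to those of $Y$.

To check continuity at $p\in A$, let $p_n\to p$ with $p_n\notin A$, and put $z_n=q_S^{-1}(p_n)$. Every subsequence has a further subsequence along which $z_n\to z\in q^{-1}(p)$ and $T(z_n)\to t\in I$. Along it, $h(p_n)\to q(\phi_tz)=p$, because $q^{-1}(p)$ is an orbit of $Y$. So $h$ is a continuous bijection of $S^2$, hence a homeomorphism.

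Since $|Yq|\le\frac1{10}$ and $T<10$, the map $h$ moves every point by less than $1$. It is therefore homotopic to the identity and preserves orientation.

**Proof of (a).** Suppose that $r(z)=z$ for some $z\in S$. Then $t=T(z)\in I$ solves (1), so $T(z)=\tau(z)$. This gives $P(z)=z$ and $F(z)=0$, contradicting $z\in S$. So the fixed points of $h$ are exactly the points of $A$. The corresponding orbits are fibres of $q$, which are non-contractible.

**Proof of (b).** Let $Y$ preserve the volume form $\Omega$. By transversality, $\omega=(\iota_Y\Omega)|_S$ is an area form. It is preserved by $r$, because $\phi_t$ preserves $\iota_Y\Omega$ and $dr$ differs from $d\phi_{T(z)}$ only by multiples of $Y$.

Since $T>1$, the map $(t,z)\mapsto\phi_tz$ embeds $(0,1)\times S$ in $N$. It pulls $\Omega$ back to $dt\wedge\omega$, so
$$\int_S|\omega|\le\int_N|\Omega|<\infty .$$
Take the measure $(q_S)_*|\omega|$ on $S^2\setminus A$, and add the restriction of round area to $A$. The sum is a good measure preserved by $h$. ∎
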